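\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Yt}{\widetilde{Y}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\pf}{\noindent{\em Proof}: }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\title{\large\bf REPRESENTATIONS OF SUPER YANGIANS\\ THROUGH ORDINARY YANGIANS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We identify the category of all finite dimensional modules of the super
Yangian of $sl(2n|1)$ with a direct summand of the corresponding category
for the ordinary Yangian of $so(2n+1)$. The functor is explicit and leaves
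the underlying vector spaces unchanged. The same is done for $osp(2|2n)$ and
$so(2n+2)$, and for two larger families of pairs. For the super Yangian of
$gl(2|1)$ we obtain the dimension, a monomial basis and a tensor factorization
of every finite dimensional irreducible representation.
\end{abstract}

\section{Introduction}

Yangians grew out of exactly soluble lattice models, and their finite
dimensional modules are the state spaces of rational spin chains. For an
ordinary simple Lie algebra, Drinfeld \cite{Dr} labelled the finite
dimensional irreducible representations (irreps) by tuples of polynomials.
For $sl(2)$, Tarasov \cite{Ta} and Chari and Pressley \cite{CP} also
determined the structure of every irrep.

The super Yangians $Y(gl(M|N))$ were defined by Nazarov \cite{Na}, and their
representation theory began with R.~B.~Zhang's study of $Y(gl(1|1))$
\cite{Z1}. He showed that a highest weight irrep is finite dimensional exactly
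when the ratio of the two components of its highest weight is rational. If the
ratio has degree $N$, the irrep has a basis of $2^N$ monomials in the lowering
operators, and up to a twist it is a tensor product of $N$ two dimensional
modules.

The classification has since been extended to $gl(M|N)$ \cite{Z2}, to other
Borel subalgebras \cite{Mo1,Lu}, to $osp(2|2n)$ \cite{Mo2} and to shifted
super Yangians \cite{LP}. In the quantum affine setting there is an algorithm
for certain characters in type $A$ \cite{Lee}, and a classification for
$D(2,1;\alpha)$ with a construction of the thin irreps \cite{DM}. These results
concern highest weights, characters or special classes of irreps. To our
knowledge they give neither the whole category of finite dimensional modules,
nor a basis of every irrep in any rank greater than one.

We address both questions. Let $n\ge1$, $m\ge0$, and let $(\g,\g')$ be one of
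\begin{equation}\label{pairs}
\begin{array}{lll}
{\rm (A)}&\g=sl(2n|2m+1),&\g'=osp(2n+1|2m),\\[2pt]
{\rm (D)}&\g=osp(2m+2|2n),&\g'=osp(2n+2|2m).
\end{array}
\end{equation}
We construct an action of $Y(\g')$ on every finite dimensional $Y(\g)$-module,
reducible or not, with the same submodules and the same homomorphisms, and we
determine which $Y(\g')$-modules arise. For $m=0$ the algebra $Y(\g')$ is an
ordinary Yangian. Thus characters, extension groups and submodule lattices for
$Y(sl(2n|1))$ and $Y(osp(2|2n))$ are those of $Y(so(2n+1))$ and $Y(so(2n+2))$.

Section 2 splits the generators into local pieces and shows that the Serre
relations hold automatically on finite dimensional modules. Section 3
constructs the isomorphism of categories. Section 4 carries the dimension
formula, the monomial basis and the tensor factorization of \cite{Z1} over to
every finite dimensional irrep of $Y(gl(2|1))$.

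Several earlier works point towards such a correspondence. Xu and Zhang
\cite{XZ} relate pairs of quantum affine superalgebras through $q\mapsto-q$.
Tsuboi \cite{Tsu} obtains orthosymplectic transfer matrix eigenvalues by
folding those of $gl(M|N)$, and the pairs (A) occur in this folding.
Negu\c{t} and Wang \cite{NW} compare the characters of simple modules of
quantum loop algebras whose quivers are related by a covering. Dahiya and
Mukhin \cite{DM} express finite dimensionality for a pair of adjacent odd nodes
as an $sl(2)$ condition with halved step. What we add is an isomorphism of the
module categories themselves, and the basis theorem.

The idea of multiplying currents by functions of the Cartan generators, and
that of dispensing with the Serre relations on finite dimensional modules, come
from Gautam and Toledano Laredo's comparison of Yangians with quantum loop
algebras \cite{GTL}. The use of shift operators goes back to Levendorskii
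\cite{Le}. For ordinary Lie algebras, the quiver below is that of Hernandez and
Leclerc \cite{HL}.

The correspondence does not cover $gl(M|N)$ with $M+N$ even, and we do not
claim that it is a tensor functor.

\section{Local generators}

Let $b=(b_{ij})_{i,j\in I}$ be an invertible symmetric complex matrix. Call $i$
odd if $b_{ii}=0$, and even otherwise. Put $\sigma_{ij}=-1$ if $i$ and $j$ are
both odd, and $\sigma_{ij}=1$ otherwise. The algebra $\Yt(b)$ has generators
$h_{i,k}$, $x^\pm_{i,k}$ with $i\in I$, $k\ge0$. Set
$h_i(u)=1+\sum_k h_{i,k}u^{-k-1}$. We write $x_i^\pm(z)$ for the linear map on
$\C[z]$ sending $z^k$ to $x^\pm_{i,k}$, and $x_i^\pm[F]$ for its value on $F$.
A product of such currents in distinct variables is a linear map on polynomials
in those variables. To multiply it by a function means to multiply its argument
by that function. The relations are $[h_{i,k},h_{j,l}]=0$ and
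\begin{align}
(u-z\mp b_{ij})\,h_i(u)x_j^\pm(z)&=(u-z\pm b_{ij})\,x_j^\pm(z)h_i(u),\label{R1}\\
(z-z'\mp b_{ij})\,x_i^\pm(z)x_j^\pm(z')
 &=\sigma_{ij}(z-z'\pm b_{ij})\,x_j^\pm(z')x_i^\pm(z),\label{R2}\\
x^+_{i,k}x^-_{j,l}-\sigma_{ij}x^-_{j,l}x^+_{i,k}&=\delta_{ij}h_{i,k+l}.\label{R3}
\end{align}
When $b_{ij}=0$, the two linear factors in (\ref{R2}) are omitted.

Let $\g$ be any of the algebras in (\ref{pairs}). Choose simple roots
$\alpha_i$ whose odd members are isotropic, and put
$b_{ij}=(\alpha_i,\alpha_j)/2$. The Yangian $Y(\g)$ is the quotient of $\Yt(b)$
by Serre relations. This is Drinfeld's presentation \cite{Dr} for Lie algebras.
For superalgebras, its agreement with the $R$ matrix definition is proved in
\cite{Gow,Tsy,FT}. Rescaling the bilinear form gives an isomorphic algebra.

We need only the shape of the Serre relations. They have the form
\begin{equation}\label{serre}
S\big(x^\pm_{i_1}(z_1),\dots,x^\pm_{i_k}(z_k)\big)[F]=0 .
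\end{equation}
Here $S$ is a multilinear Lie superpolynomial which vanishes on the
corresponding Chevalley generators of $\g$, and the polynomial $F$ is symmetric
in the variables belonging to any one node. For $M\ne N$, the algebra
$Y(gl(M|N))$ is the tensor product of $Y(sl(M|N))$ and a polynomial centre
\cite{Gow,Tsy}, so it suffices to treat $sl(M|N)$.

From now on all modules are finite dimensional, and are regarded as modules
over the underlying associative algebras. As $b$ is invertible, the generalized
eigenspaces of the $h_{i,0}$ provide a $\Z_2$ grading whenever one is needed.

Let $\Gamma(b)=I\times\C$. We write its elements as $v=(i_v,a_v)$, call $i_v$
the colour of $v$, and put $b_{vw}=b_{i_vi_w}$, $\sigma_{vw}=\sigma_{i_vi_w}$.
Define
\[
\varphi_{vw}(z)=\frac{z+a_v-a_w+b_{vw}}{z+a_v-a_w-b_{vw}},\qquad
c_{vw}=\ord_{z=0}\varphi_{vw}(z)\in\{0,\pm1\}.
\]
For nodes of either parity we have
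\begin{equation}\label{phi}
\varphi_{vw}(z)\varphi_{wv}(-z)=1,\qquad \sigma_{vv}\varphi_{vv}(0)=-1 .
\end{equation}
The second identity is what will allow odd nodes to be exchanged for even ones.
We make $\Gamma(b)$ into a quiver with an arrow $w\to v$ when $c_{vw}=1$. Its
arrows are thus $(i,a)\to(j,a-b_{ij})$ for $b_{ij}\ne0$, and they determine the
skew symmetric matrix $c$.

Let $V$ be a $\Yt(b)$-module, and $A\subset\End V$ the commutative unital
algebra generated by the $h_{i,k}$. Relation (\ref{R1}) gives
\[
[h_{i,1}-\tfrac12h_{i,0}^2,\ x_j^\pm(z)]=\pm2b_{ij}\,z\,x_j^\pm(z).
\]
Hence the polynomials $F$ for which $x_j^\pm[F]$ kills $V$ form a nonzero
ideal. By the Chinese remainder theorem there is a unique decomposition
\begin{equation}\label{split}
x_j^\pm[F]=\sum_{a\in\C}x^\pm_{(j,a)}[F(a+y)] ,
\end{equation}
where each $x_v^\pm(y):\C[[y]]\to\End V$ vanishes on a power of the ideal
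$(y)$, and almost all of these maps are zero. Concretely,
$x^\pm_{(j,a)}[y^k]$ is the coefficient of $(u-a)^{-k-1}$ in the partial
fraction expansion of $\sum_lx^\pm_{j,l}u^{-l-1}$. By (\ref{R3}), $h_i(u)$ is
a rational function with values in $A$.

Evaluate the relations on polynomials which vanish to high order at all but one
of the relevant points. They become
\begin{align}
h_{i_v}(a_v+z)\,x_w^\pm(y)
 &=\varphi_{vw}(z-y)^{\pm1}\,x_w^\pm(y)\,h_{i_v}(a_v+z),\label{L1}\\
x_v^+(y)x_w^+(y')&=\sigma_{vw}\varphi_{vw}(y-y')\,x_w^+(y')x_v^+(y)
 \qquad(c_{vw}\ge0),\label{L2}\\
x_w^-(y')x_v^-(y)&=\sigma_{vw}\varphi_{vw}(y-y')\,x_v^-(y)x_w^-(y')
 \qquad(c_{vw}\ge0),\label{L3}\\
x_v^+[F]x_w^-[G]-\sigma_{vw}x_w^-[G]x_v^+[F]
 &=\delta_{vw}\Res_{y=0}F(y)G(y)h_{i_v}(a_v+y).\label{L4}
\end{align}
Equation (\ref{L1}) is an identity of rational functions of $z$, expanded in
the nilpotent variable $y$. Conversely, suppose given maps $x_v^\pm$ as above
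and commuting rational functions $h_i$ with $h_i(\infty)=1$. If they satisfy
(\ref{L1})--(\ref{L4}), then (\ref{split}) defines a $\Yt(b)$-module.

The Cartan generators can be localized too. For $v=(i,a)$ and $F\in\C[[y]]$ let
\[
\ell_v[F]=\Res_{y=0}\,F(y)\,h_i(a+y)^{-1}\partial_yh_i(a+y)\ \in A .
\]
These maps vanish on a power of $(y)$, and are zero for almost all $v$.

\begin{lemma}\label{cartan}
1) The operator $\ell_v[1]$ is diagonalizable with integer eigenvalues, the
$\ell_v[y^k]$ with $k\ge1$ are nilpotent, and
\[
h_i(u)=\prod_{i_v=i}H_v(u-a_v),\qquad
H_v(z)=z^{\ell_v[1]}\exp\Big(-\sum_{k\ge1}\frac{\ell_v[y^k]}{kz^k}\Big).
\]
2) We have $[\ell_v[F],x_w^\pm(y)]=\pm c_{vw}F(y)x_w^\pm(y)$, and therefore
\begin{equation}\label{Hx}
H_v(z)x_w^\pm(y)=(z-y)^{\pm c_{vw}}x_w^\pm(y)H_v(z).
\end{equation}
3) There are scalars $\bar c_{vw}$, depending only on the matrix $c$, such that
the maps $p_v=\sum_w\bar c_{vw}\ell_w$ are zero for almost all $v$ and satisfy
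\begin{equation}\label{px}
[p_v[F],x_w^\pm(y)]=\pm\delta_{vw}F(y)x_w^\pm(y).
\end{equation}
\end{lemma}

\pf 1) The algebra $A$ is a product of local algebras. In each of them
$h_i=\psi\exp f$, where $\psi$ is a scalar rational function with
$\psi(\infty)=1$, and $f=\sum_{a}\sum_{k\ge1}f_{a,k}(u-a)^{-k}$ has
coefficients in the maximal ideal. Then $\ell_{(i,a)}[1]=\ord_a\psi$ and
$\ell_{(i,a)}[y^k]=-kf_{a,k}$, which gives all the assertions.

2) Let the two factors $A$ of $A\otimes A\otimes\C[y]$ act on $x_w^\pm(y)$ by
left and right composition. The quotient $R$ by the annihilator of $x_w^\pm(y)$
is a finite dimensional commutative algebra in which $y$ is nilpotent.
By (\ref{L1}),
\[
h_{i_v}(a_v+z)\otimes1=\varphi_{vw}(z-y)^{\pm1}\big(1\otimes h_{i_v}(a_v+z)\big)
\quad\mbox{in }R\otimes\C(z).
\]
Take logarithmic derivatives, multiply by $F(z)$, and take the residue at
$z=0$. The factor $\varphi_{vw}$ contributes $\pm c_{vw}F(y)$. This proves the
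commutator formula, and (\ref{Hx}) follows by exponentiation.

3) The matrix $c$ acts on finitely supported functions on $\Gamma(b)$. Suppose
that $cf=0$, and put $f_j(t)=\sum_af(j,a)e^{at}$. Then
$\sum_j\sinh(b_{ij}t)f_j(t)=0$ for all $i$. The matrix $(\sinh b_{ij}t)$ is
invertible for small $t\ne0$, so $f=0$. Hence $c$ has a linear left inverse
$\bar c$ on this space, which we fix. Each column of $\bar c$ has finite
support, so almost all $p_v$ vanish. Now (\ref{px}) follows from part 2).
\epf

To fix the simple roots, let $r=m+n$. Choose signs $\kappa_1,\dots,\kappa_r$,
of which $n$ equal $+1$, with $\kappa_r=+1$. Let the $\epsilon_i$ be orthogonal
vectors with $(\epsilon_i,\epsilon_i)=\kappa_i$. In all cases
$\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<r$.
\begin{itemize}
\item[(A)] For $\g$, extend the signs to
$(\kappa_1,\dots,\kappa_r,-1,\kappa_r,\dots,\kappa_1)$ and take
$\alpha_i=\epsilon_i-\epsilon_{i+1}$ for all $i\le2r$. For $\g'$, take
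$\alpha_r=\epsilon_r$.
\item[(D)] Take $\alpha_r=\epsilon_r-\epsilon_{r+1}$ and
$\alpha_{r+1}=\epsilon_r+\epsilon_{r+1}$, with $\kappa_{r+1}=-1$ for $\g$ and
$\kappa_{r+1}=+1$ for $\g'$.
\end{itemize}

\begin{proposition}\label{noserre}
For each of these four systems of simple roots, every finite dimensional
$\Yt(b)$-module satisfies the Serre relations.
\end{proposition}

\pf Write $\g$ for the algebra in question. Its Cartan subalgebra contains an
element $T\in[\g_{\bar0},\g_{\bar0}]$ with $\alpha_i(T)>0$ for all $i$. This is
clear when $\g_{\bar0}$ is semisimple. For $sl(2n|2m+1)$ and $osp(2|2n)$, take
$\epsilon_i(T)=r+1-i$. In the first case both diagonal blocks of $T$ are
traceless, because the sequence of signs is symmetric. In the second case
$T\in sp(2n)$.

Let $\tilde\g$ be the Lie superalgebra on the Chevalley generators without
Serre relations. Then $\g=\tilde\g/(\mathfrak r^-\oplus\mathfrak r^+)$, where
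$\mathfrak r^\pm$ are ideals of $\tilde\g$ lying in its positive and negative
parts \cite{Kac}. The elements $h_{i,0}$, $x^\pm_{i,0}$ define an action of
$\tilde\g$ on $V$. Its kernel $J$ is graded by the root lattice, since $b$ is
invertible.

The algebra $\mathfrak m=\mathfrak r^+/(\mathfrak r^+\cap J)$ is finite
dimensional and positively graded, hence nilpotent. As
$[\mathfrak r^-,\mathfrak r^+]=0$, the quotient
$\mathfrak m/[\mathfrak m,\mathfrak m]$ is a $\g$-module. On it $T$ has trace
zero and only positive eigenvalues. So the quotient vanishes, and
$\mathfrak m=0$. The same holds for $\mathfrak r^-$. This proves (\ref{serre})
for $F=1$.

By (\ref{px}), the commutator with $\sum_ap_{(i,a)}[(a+y)^k]$ multiplies
$x_j^\pm(z)$ by $\pm\delta_{ij}z^k$. In (\ref{serre}) it therefore multiplies
$F$, up to sign, by the $k$-th power sum of the variables belonging to the node
$i$. These power sums generate all the admissible $F$.
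\epf

\section{Classification of finite dimensional modules}

\subsection{Changing the Cartan matrix}

Let $b'$ be a second invertible symmetric matrix, with index set $I'$, and
suppose that the quivers $\Gamma(b)$ and $\Gamma(b')$ are isomorphic. We
identify them. Every vertex $v$ then has two sets of coordinates, $(i_v,a_v)$
and $(i'_v,a'_v)$, and $c=c'$. The isomorphism need not respect colours or
parities.

On a $\Yt(b)$-module define
\[
q_j=\sum_{i'_v=j}\ell_v[1],\qquad j\in I' .
\]
For each $w$ we have $\sum_{i'_v=j}c_{vw}=0$, as is seen from $c=c'$. By Lemma
\ref{cartan}, the $q_j$ are diagonalizable and commute with the action. Call
the module {\em balanced} if all $q_j$ vanish. Balanced $\Yt(b')$-modules are
defined in the same way, using the colours $i_v$. On either side, the balanced
modules form a direct summand of the module category.

\begin{proposition}\label{gauge}
The categories of balanced $\Yt(b)$-modules and balanced $\Yt(b')$-modules are
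isomorphic. The isomorphism is the identity on vector spaces and on linear
maps, and it preserves all the operators $\ell_v[F]$.
\end{proposition}

\pf Put $\eta_{vw}=\sigma_{vw}\sigma'_{vw}$. Since $c=c'$, the ratio
$\varphi'_{vw}/\varphi_{vw}$ is an invertible power series. By (\ref{phi}) we
can choose $\theta_{vw}\in\C[[z]]$ with
\begin{equation}\label{theta}
e^{2\theta_{vw}}=\eta_{vw}\varphi'_{vw}/\varphi_{vw},\qquad
\theta_{wv}(z)=-\theta_{vw}(-z).
\end{equation}
For $v\ne w$, pick a logarithm for one ordering of the pair and use the second
equation to define the other. For $v=w$, the right side of the first equation
has constant term $1$, and its logarithm without constant term is odd in $z$.

Let $V$ be a balanced $\Yt(b)$-module. Define
\begin{equation}\label{newh}
h'_j(u)=\prod_{i'_v=j}H_v(u-a'_v),\qquad
K_v(y)=h'_{i'_v}(a'_v+y)\,h_{i_v}(a_v+y)^{-1}.
\end{equation}
Since $q_j=0$, we have $h'_j(\infty)=1$. The factor $H_v(y)$ cancels in
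$K_v(y)$, and the other factors are regular and invertible at $y=0$. So
$K_v(y)$ is a unit of $A[[y]]$. The new local currents are
\begin{equation}\label{newx}
\begin{gathered}
X_v^\pm(y)=G_v^\pm(y)\,x_v^\pm(y),\\
G_v^+(y)=\exp\sum_wp_w[\theta_{vw}(y-\cdot\,)],\qquad
G_v^-(y)=\eta_{vv}K_v(y)G_v^+(y)^{-1},
\end{gathered}
\end{equation}
where $p_w$ is applied in the dotted variable. Both $G_v^\pm(y)$ are units of
$A[[y]]$. We check that $h'_j$ and $X_v^\pm$ satisfy (\ref{L1})--(\ref{L4})
for $b'$.

Multiplying (\ref{Hx}) over the vertices with $i'_v=j$, and using $c=c'$, gives
the primed relation (\ref{L1}) between $h'_j$ and $x_w^\pm$. It holds for
$X_w^\pm$ too, because $A$ is commutative. Comparison with the unprimed
relation gives
\[
K_v(y)x_w^\pm(y')=(\varphi'_{vw}/\varphi_{vw})(y-y')^{\pm1}\,x_w^\pm(y')K_v(y).
\]
Fix $v,w$ and abbreviate $g=e^{\theta_{vw}(y-y')}$, $\eta=\eta_{vw}$. From
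(\ref{px}) and (\ref{theta}),
\[
G_v^+(y)x_w^\pm(y')=g^{\pm1}x_w^\pm(y')G_v^+(y),\qquad
G_v^-(y)x_w^\pm(y')=\eta g^{\pm1}x_w^\pm(y')G_v^-(y).
\]
Interchanging $(v,y)$ with $(w,y')$ replaces $g$ by $g^{-1}$. Below, the
argument is $y$ for the index $v$ and $y'$ for the index $w$. Moving the
factors $G$ to the left, we obtain
\begin{align*}
X_v^+X_w^+&=g\,G_v^+G_w^+\,x_v^+x_w^+,&
X_w^+X_v^+&=g^{-1}G_v^+G_w^+\,x_w^+x_v^+,\\
X_w^-X_v^-&=\eta g\,G_v^-G_w^-\,x_w^-x_v^-,&
X_v^-X_w^-&=\eta g^{-1}G_v^-G_w^-\,x_v^-x_w^-,\\
X_v^+X_w^-&=\eta g\,G_v^+G_w^-\,x_v^+x_w^-,&
X_w^-X_v^+&=g\,G_v^+G_w^-\,x_w^-x_v^+ .
\end{align*}
As $g^2\sigma_{vw}\varphi_{vw}=\sigma'_{vw}\varphi'_{vw}$, the first two lines
turn (\ref{L2}) and (\ref{L3}) into their primed versions. The third line gives
\[
X_v^+X_w^--\sigma'_{vw}X_w^-X_v^+
=\eta g\,G_v^+G_w^-\big(x_v^+x_w^--\sigma_{vw}x_w^-x_v^+\big).
\]
This vanishes for $v\ne w$. For $v=w$, relation (\ref{L4}) sets $y'=y$. The
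prefactor then equals $K_v(y)$, because $\theta_{vv}(0)=0$, and it converts
$h_{i_v}(a_v+y)$ into $h'_{i'_v}(a'_v+y)$. This is the primed relation
(\ref{L4}).

Thus $V$ is a $\Yt(b')$-module. By (\ref{newh}) its operators $\ell_v$, and
hence $H_v$ and $p_v$, are the old ones. It is balanced because
$h_i(\infty)=1$. Now apply the same construction in the opposite direction,
with $-\theta_{vw}$ in place of $\theta_{vw}$. This recovers the $h_i$ and
replaces $K_v$ and $G_v^\pm$ by their inverses, so the two constructions are
mutually inverse. Finally, a homomorphism for either action intertwines all the
operators from which the other action is built. It is therefore a homomorphism
for both.
\epf

\subsection{The two families}

Let $b$ and $b'$ be the matrices of $\g$ and $\g'$ in (\ref{pairs}). We first
identify their quivers.

In case (A), $b$ is tridiagonal and invariant under $i\mapsto2r+1-i$, with
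$b_{ii}\in\Z$ and $b_{i,i+1}=\pm\frac12$. Its upper left $r\times r$ block
differs from $b'$ in one entry only:
\[
b_{rr}=0,\qquad b_{r,r+1}=b'_{rr}=\tfrac12 .
\]
Put $\bar\imath=\min(i,2r+1-i)$. For a vertex $(i,a)$, let $\gamma$ be the
number with $0\le{\rm Re}\,\gamma<1$ and $a-i/2\in\gamma+\Z$. Define
\begin{equation}\label{mapA}
(i,a)\longmapsto(\bar\imath,\ a-\gamma/2).
\end{equation}
The numbers $i$ and $2r+1-i$ have opposite parities. So the vertices with a
given $\gamma$ are mapped bijectively onto
$\{1,\dots,r\}\times(\gamma/2+\frac12\Z)$, and these sets partition
$\Gamma(b')$. Arrows preserve $\gamma$. Moreover $j\mapsto\bar\jmath$ matches
the nonzero entries in row $i$ of $b$ with those in row $\bar\imath$ of $b'$,
and preserves their values. Hence (\ref{mapA}) is an isomorphism of quivers.

In case (D), the two matrices differ only in the block on the nodes $r,r+1$.
This block is $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ for
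$b$ and $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ for $b'$.
Also $b_{ir}=b_{i,r+1}$ for $i<r$. We get an isomorphism by interchanging
$(r,a)$ with $(r+1,a)$ whenever $\lfloor{\rm Re}\,a\rfloor$ is odd, and fixing
all other vertices.

\begin{theorem}\label{main}
Let $(\g,\g')$ be either of the pairs (\ref{pairs}). Formulas (\ref{newh}) and
(\ref{newx}) define an isomorphism from the category of all finite dimensional
$Y(\g)$-modules onto the category of balanced finite dimensional
$Y(\g')$-modules. It is the identity on vector spaces and on linear maps. Its
image is a direct summand of the category of all finite dimensional
$Y(\g')$-modules.
\end{theorem}

Before the proof, we recall Drinfeld's theorem \cite{Dr}. A nonzero vector is
{\em maximal}, of weight $(\psi_j)$, if all $x^+_{j,k}$ kill it and each
$h_j(u)$ acts on it by the scalar $\psi_j(u)$. For an ordinary Yangian with
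matrix $b'$, each irrep has a maximal vector, unique up to scalars, and is
determined by its weight. The weights that occur are
\begin{equation}\label{drinfeld}
\psi_j(u)=P_j(u+b'_{jj})/P_j(u),
\end{equation}
with arbitrary monic polynomials $P_j$.

For $Y(sl(2))$ the quiver is a union of oriented lines, and on any module
\begin{equation}\label{line}
\sum_{v\in\Lambda}\ell_v[1]=0\qquad\mbox{for each line }\Lambda .
\end{equation}
Indeed, this sum is diagonalizable and commutes with the action. By
(\ref{drinfeld}) it kills the maximal vector of each composition factor.
\medskip

\noindent{\em Proof of the Theorem}: By Propositions \ref{noserre} and
\ref{gauge}, it remains to show that every $Y(\g)$-module is balanced. The sum
of the $\ell_v[1]$ over all vertices of one $\g$-colour is zero, because
$h_i(\infty)=1$. In case (A) each $\g'$-colour class is a union of two
$\g$-colour classes, so we are done.

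In case (D) the same remark gives $q_j=0$ for $j<r$. Restrict the module to the
generators with indices $r$ and $r+1$. This does not change the $\ell_v$ of
those colours. After a rescaling by $2$ we are in case (A) with $r=1$. So the
restriction carries an action of $Y(so(3))\cong Y(sl(2))$ with the same
$\ell_v$, and (\ref{line}) holds for every line
\[
\cdots\to(r,a)\to(r+1,a-1)\to(r,a-2)\to\cdots .
\]
The $\g'$-colour classes $r$ and $r+1$ are unions of such lines. Hence
$q_r=q_{r+1}=0$.
\epf

\subsection{Highest weights and Drinfeld polynomials}

Since the $G_v^+$ are invertible, the two actions in Theorem \ref{main} have
the same maximal vectors. The two families of Cartan generators have the same
joint generalized eigenspaces. The eigenvalues $(\psi_i)$ and $(\psi'_j)$ on
such a space determine each other through
\begin{equation}\label{orders}
\ord_{a_v}\psi_{i_v}=\ord_{a'_v}\psi'_{i'_v}\qquad\mbox{for all }v .
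\end{equation}

Now let $m=0$, so that $r=n$. The spinor nodes of $\g'$ are $n$ in case (A),
and $n,n+1$ in case (D). Regard a root $a$ of $P_j$ as the vertex $(j,a)$ of
$\Gamma(b')$. If $j$ is a spinor node, this vertex has $\g$-colour $n$ or
$n+1$. Call $(P_j)$ {\em neutral} if these two colours occur equally often
among the roots at the spinor nodes, counted with multiplicity.

\begin{corollary}\label{cor}
Let $(\g,\g')$ be $(sl(2n|1),so(2n+1))$ or $(osp(2|2n),so(2n+2))$.\\
1) The irreps of $Y(\g)$ correspond bijectively to the irreps of $Y(\g')$ with
neutral Drinfeld polynomials. Under (\ref{orders}), corresponding irreps have
the same multiplicities of eigenvalues of the Cartan generators.\\
2) Corresponding modules have the same lattices of submodules, and the same
groups ${\rm Ext}^k$ in the categories of finite dimensional modules.\\
3) For neutral $(P_j)$, there is a universal finite dimensional $Y(\g)$-module
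generated by a maximal vector of the corresponding weight. Its dimension is
$\prod_jD_j^{\deg P_j}$, where $D_j$ is the dimension of the $j$-th fundamental
$Y(\g')$-module.\\
4) A tensor product of irreps of $Y(\g)$ is irreducible if and only if the
tensor product of the corresponding irreps of $Y(\g')$ is irreducible.
\end{corollary}

\pf 1) An irrep is balanced exactly when the defining sums vanish on its
maximal vector. A root $a$ of $P_j$ contributes a pole at $(j,a)$ and a zero at
$(j,a-b'_{jj})$. These two vertices have the same $\g$-colour if $j<n$, and
different $\g$-colours if $j$ is a spinor node. So being balanced is the same
as being neutral.

2) This holds because the image of the isomorphism is a direct summand.

3) The universal module for $Y(\g')$ is its local Weyl module. By \cite{TG} it
is a suitably ordered tensor product of fundamental modules, one for each root
of each $P_j$. It is balanced, since the defining sums kill its generator.

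4) For either algebra, the tensor product of maximal vectors is maximal, and
the weights multiply. So a tensor product of irreps is irreducible exactly when
its dimension equals that of the irrep with the product weight. The
correspondence (\ref{orders}) is multiplicative and preserves the dimensions of
irreps.
\epf

In particular, the character algorithms of Nakajima in type $D$ \cite{Nak} and
of Fujita, Hernandez, Oh and Oya in type $B$ \cite{FHOO}, which pass to
Yangians by \cite{GTL}, apply to all irreps of $Y(osp(2|2n))$ and
$Y(sl(2n|1))$.

\section{Structure of irreps of $Y(gl(2|1))$}

We now take $\g=sl(2|1)$, so that $Y(\g')\cong Y(sl(2))$. Both nodes of $\g$
are odd, and $b_{12}=\frac12$. The only arrow leaving $v=(i,a)$ ends at
\[
v+1:=(3-i,\ a-\tfrac12).
\]
The quiver is a union of lines along which the colours alternate. We order the
vertices line by line, with $v<v+1$.

A {\em string} is a nonempty set $[s,t)=\{s,s+1,\dots,t-1\}$. Two strings are
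{\em in general position} if one contains the other, or if their union is not a
string. The theorem of Tarasov and Chari--Pressley \cite{Ta,CP} reads as
follows. The multiset of roots of a Drinfeld polynomial is uniquely a union of
strings $\Sigma_j$ which are pairwise in general position. The corresponding
irrep of $Y(sl(2))$ has dimension $\prod_j(|\Sigma_j|+1)$. A tensor product of
irreps is irreducible exactly when all their strings are pairwise in general
position.

Call a multiset of strings $\Sigma_j=[s_j,t_j)$, $1\le j\le N$,
{\em admissible} if they are pairwise in general position and together contain
equally many vertices of each colour. Number them so that
$|\Sigma_1|\ge\dots\ge|\Sigma_N|$. Let $L(\Sigma)$ be the irrep of
$Y(sl(2|1))$ with a maximal vector $\xi$ of weight
\[
\psi_i(u)=\prod_{j:\ t_j=(i,a)}(u-a)\ \prod_{j:\ s_j=(i,a)}(u-a)^{-1},
\qquad i=1,2 .
\]

A {\em pattern} is a tuple of vertices $e=(e_1,\dots,e_N)$ with
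$s_j\le e_j\le t_j$. The index $j$ is {\em occupied} at $v$ if $v\in\Sigma_j$
and $v<e_j$. It is {\em available} at $v$ if $v\in\Sigma_j$ and $v\le e_j$.
Let $\nu(v,j)$ be the number of indices $k<j$ available at $v$, and define
\begin{equation}\label{basis}
\xi_e=\prod_v\ \prod_{j\ {\rm occupied\ at}\ v}x_v^-[y^{\nu(v,j)}]\ \xi ,
\end{equation}
with larger vertices further to the left. Factors at the same vertex
anticommute, so their order affects only the sign.

\begin{theorem}\label{structure}
1) The modules $L(\Sigma)$, with $\Sigma$ admissible, are all the finite
dimensional irreps of $Y(sl(2|1))$, each occurring once, and
$\dim L(\Sigma)=\prod_j(|\Sigma_j|+1)$.\\
2) The vectors (\ref{basis}) form a basis of $L(\Sigma)$.
\end{theorem}

Part 1) follows from Corollary \ref{cor} and the theorem just quoted. The
number of patterns equals the dimension, so for part 2) we only need linear
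independence.

The {\em content} of a pattern is the family $d=(d_v)$, where $d_v$ counts the
indices occupied at $v$. Fix $d$, and take variables $y_{v,\mu}$ with
$1\le\mu\le d_v$. A function of them is called symmetric, or alternating, if it
is so in the variables of each vertex separately. Let
$o_v=\ord_{a_v}\psi_{i_v}$. For a power series $F$ put
\begin{equation}\label{form}
\langle F\rangle=\Res\ F\,\prod_{v,\mu}y_{v,\mu}^{o_v}
\prod_{v,\mu,\mu'}(y_{v+1,\mu}-y_{v,\mu'})^{-1}.
\end{equation}
Here each factor in the last product is expanded in nonnegative powers of
$y_{v,\mu'}$, and $\Res$ takes the coefficient of $\prod y_{v,\mu}^{-1}$. For a
pattern $e$ of content $d$, let
\[
B_e^0=\prod_v\det\big(y_{v,\mu}^{\nu(v,j)}\big)_{j,\mu},
\]
where $j$ runs over the indices occupied at $v$.

\begin{lemma}\label{gram}
The matrix $\big(\langle B^0_eB^0_{e'}\rangle\big)$, indexed by the patterns of
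content $d$, is nonsingular.
\end{lemma}

\pf We deform the matrix by parameters $\tau_1,\dots,\tau_N$ and show that its
determinant is constant up to sign. In (\ref{form}) replace $y^{o_v}$ by
\[
\prod_{t_k=v}(y-\tau_k)\prod_{s_k=v}(y-\tau_k)^{-1}.
\]
Replace $\Res$ by normalized integration over circles $|y_{v,\mu}|=\rho_v$,
whose radii increase with $v$ and exceed all $|\tau_k|$. This defines
$\langle F\rangle_\tau$ for polynomials $F$. It is continuous in $\tau$ and
equals $\langle F\rangle$ at $\tau=0$. Similarly, let $B_e$ be obtained from
$B_e^0$ by replacing $y^{\nu(v,j)}$ with $\prod(y-\tau_k)$, the product being
over the indices $k<j$ available at $v$.

Suppose that the $\tau_k$ are distinct, and let $F,G$ be alternating
polynomials. Compute $\langle FG\rangle_\tau$ by residues, taking the vertices
in increasing order. All poles encountered are simple, and the variables at one
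vertex must be set to distinct $\tau_k$. Once the variables at $v-1$ have been
set to the $\tau_k$ with $k$ occupied at $v-1$, each variable $y$ at $v$
carries the factor
\[
\prod_{k:\ e_k<t_k=v}(y-\tau_k)\Big/\prod_{k\ {\rm available\ at}\ v}(y-\tau_k).
\]
The residues are therefore indexed by the patterns of content $d$, and
\begin{equation}\label{sum}
\langle FG\rangle_\tau=D\sum_ew_e\,F(\tau_e)G(\tau_e),\qquad D=\prod_vd_v!\,.
\end{equation}
Here the point $\tau_e$ assigns to the variables at $v$ the values $\tau_j$
with $j$ occupied at $v$, and
\[
w_e=\prod_v\ \prod_{j\ {\rm occupied\ at}\ v}\
\frac{\prod_{k:\ e_k<t_k=v}(\tau_j-\tau_k)}
{\prod_{k\ne j\ {\rm available\ at}\ v}(\tau_j-\tau_k)} .
\]

The matrix $\big(B_e(\tau_{e'})\big)$ is triangular. To see this, let $v$ be
the first vertex at which $e$ and $e'$ have different occupied sets. Their
available sets at $v$ agree. In the determinant belonging to $v$, row $j$
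vanishes at $\tau_k$ for every available $k<j$. So $B_e(\tau_{e'})=0$ unless
the occupied set of $e'$ at $v$, listed increasingly, dominates that of $e$
term by term. This gives triangularity in the lexicographic order. The same
vanishing gives the diagonal entries
\[
B_e(\tau_e)=\pm\prod_v\ \prod_{j\ {\rm occupied\ at}\ v}\
\prod_{k<j\ {\rm available\ at}\ v}(\tau_j-\tau_k).
\]
By (\ref{sum}), the determinant of $\big(D^{-1}\langle B_eB_{e'}\rangle_\tau\big)$
is $\prod_ew_eB_e(\tau_e)^2$.

Fix $k<j$, and consider the exponent of $\tau_j-\tau_k$ in $w_eB_e(\tau_e)^2$.
If $\Sigma_j\not\subset\Sigma_k$, the two strings neither meet nor abut, and
the exponent is zero. If $\Sigma_j=[s,t)\subset\Sigma_k$, the exponent is
\[
\#\{v\in\Sigma_j: v<e_j,\ v\le e_k\}-\#\{v\in\Sigma_j: v\le e_j,\ v<e_k\}+\chi ,
\]
where $\chi=1$ if $e_j<t<e_k$, and $\chi=0$ otherwise. This equals $1$ if
$s\le e_k<e_j$, equals $-1$ if $e_j<e_k\le t$, and vanishes in all other cases.

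On the patterns with $s\le e_k\le t$, interchanging $e_k$ and $e_j$ is an
involution. It preserves the content and reverses the sign of the exponent.
Hence every factor $\tau_j-\tau_k$ cancels from the product over $e$, and the
determinant is $\pm1$. Letting $\tau$ tend to $0$ proves the Lemma.
\epf

\noindent{\em Proof of part 2) of Theorem \ref{structure}}: By (\ref{px}),
vectors $\xi_e$ of different contents have different eigenvalues for the
operators $p_v[1]$. We may therefore fix the content $d$.

For a power series $F$, let $\xi[F]$ be the ordered product of the currents
$x_v^-(y_{v,\mu})$, evaluated on $F$ and applied to $\xi$. Then
$\xi[B_e^0]=\pm D\xi_e$. Let $E[G]$ be the product of the currents
$x_v^+(y_{v,\mu})$ in the opposite order, evaluated on $G$. We claim that there
is an invertible symmetric power series $U$ such that
\begin{equation}\label{wick}
E[G]\,\xi[F]=\langle UFG\rangle\,\xi
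\end{equation}
for all alternating $F$ and $G$.

Let $v=(i,a)$ be the largest vertex with $d_v>0$. The current $x_v^+$
anticommutes with $x_w^-$ for $w\ne v$, so it kills every vector built from
$\xi$ by the lowering operators at smaller vertices. Also $h_i$ commutes with
$x_v^\pm$, since $b_{ii}=0$. By (\ref{L4}), the raising and lowering operators
at $v$ are thus contracted in pairs. The $d_v!$ pairings contribute equally,
because $F$ and $G$ are alternating. Each contraction identifies a variable $y$
of $F$ with one of $G$, and takes the residue against $h_i(a+y)$.

Moving $h_i(a+y)$ to $\xi$ by means of (\ref{L1}) replaces it with
\[
\psi_i(a+y)\prod_{w<v}\prod_{\mu}\varphi_{vw}(y-y_{w,\mu})^{-1},
\]
expanded in the $y_{w,\mu}$. For $w<v$ we have $c_{vw}=0$, except that
$c_{v,v-1}=1$. So this expression is $y^{o_v}\prod_\mu(y-y_{v-1,\mu})^{-1}$
times an invertible power series, symmetric in the variables at the smaller
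vertices. Repeating the argument for the remaining vertices, in decreasing
order, proves (\ref{wick}).

Now apply the operators $E[U^{-1}B^0_{e'}]$ to a linear relation among the
vectors $\xi[B_e^0]$. By (\ref{wick}) and Lemma \ref{gram}, all its
coefficients vanish.
\epf

The rank one basis is contained in this theorem. Let $P,Q$ be coprime monic
polynomials of the same degree. Take a vertex $(1,a)$ for each root $a$ of $Q$,
and a vertex $(2,a+\frac12)$ for each root $a$ of $P$. This multiset is neutral,
and its irrep has $\psi_1=P/Q$. The vectors (\ref{basis}) which involve only the
colour $1$ come from the products of distinct operators $x^-_{(1,a)}[y^k]$, with
$k$ less than the multiplicity of $a$ in $Q$. These $2^{\deg Q}$ vectors span
the $Y(gl(1|1))$-module generated by $\xi$. They are the partial fraction form
of the basis of \cite{Z1}, as rewritten in Drinfeld generators in \cite{Lu}.

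We turn finally to tensor products. An irrep of dimension greater than one is
{\em prime} if it is not a tensor product of two modules of dimension greater
than one.

\begin{theorem}\label{prime}
A tensor product $L(\Sigma^{(1)})\otimes\dots\otimes L(\Sigma^{(k)})$ is
irreducible if and only if all its strings are pairwise in general position.
Every irrep is a tensor product of primes. The primes are the modules
$L(\Sigma)$ of the following two kinds, with $p,q\ge1$:\\
1) $\Sigma$ is one string of length $2p$, and the dimension is $2p+1$;\\
2) $\Sigma$ consists of two strings in general position, of lengths $2p-1$ and
$2q-1$, starting at vertices of different colours, and the dimension is $4pq$.
\end{theorem}

\pf The criterion follows from part 4) of Corollary \ref{cor} and the theorem
of Tarasov and Chari--Pressley. The factors of an irreducible tensor product
are irreducible. By uniqueness of the decomposition into strings, the
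factorizations of $L(\Sigma)$ therefore correspond to the partitions of
$\Sigma$ into admissible parts. A string of even length contains both colours
equally often. A string of odd length has one extra vertex of its initial
colour. So the minimal nonempty admissible multisets are those listed, and every
admissible multiset is a union of them.
\epf

Unlike the primes in rank one, these are not all evaluation modules. In case 2)
with $p,q\ge2$, the basis (\ref{basis}) contains three vectors whose weight
lies $\alpha_1+\alpha_2$ below the highest weight. In an irreducible
$sl(2|1)$-module this weight space has dimension at most two. Hence these primes
are reducible over $sl(2|1)$.

\end{document}
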